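\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{#1}}\par}

\begin{document}

\title{Long-range order survives inflation in a Bose-Einstein condensate crossing a quantum critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A many-body system driven across a quantum critical point first amplifies its fluctuations exponentially, a stage known as inflation, and then forms domains of the new order~\cite{Kibble,Zurek,GuthPi}. Whether it keeps its macroscopic coherence on the way is a basic question about this process. Condensates in shaken lattices have been seen to stay coherent over several domains~\cite{Feng}, but the theory of this observation is either linear or a mean-field simulation. We prove that coherence survives at arbitrarily large distances in the full quantum dynamics of a lattice Bose gas with a double-well dispersion, at large filling and in the thermodynamic limit. With vacuum fluctuations as the only seed, we obtain the condensate fraction through saturation and beyond, and show that its large-filling limit vanishes at most at isolated instants. Near the critical point, at least 40\% of the atoms stay in the original zero-momentum state while the ferromagnetic domains grow to full amplitude. The coherence is protected by energy conservation and the absence of phase winding.
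\end{abstract}

\maketitle

Shaking an optical lattice splits the minimum of the dispersion at $q=0$ into two minima at $\pm q^*$, and a condensate left at $q=0$ decays into domains of these two momenta~\cite{Parker,Clark}. Feng \textit{et al.}~\cite{Feng} distinguished two ways in which this can happen: 1.~the gas breaks into segments that evolve independently, so that coherence is lost beyond the size of a domain; 2.~the domains form inside a gas that remains coherent. In seeded samples they found a coherence length of at least 15~$\mu$m for a domain size of 4.1~$\mu$m, which supports the second scenario. Its strongest form is off-diagonal long-range order~\cite{Yang}, in which a finite fraction of the atoms occupies one state however large the sample is.

Existing theory does not decide whether this order is present. The Bogoliubov analysis of Ref.~\cite{Feng} fails once the condensate is depleted, before the domains are complete. Later times have been studied by Gross-Pitaevskii simulations with added noise or damping~\cite{Feng,Anderson,Guarda}. Rigorous derivations from many-body dynamics restrict the volume in terms of the density~\cite{Petrat}, or take the volume to infinity but keep the time bounded as the density grows~\cite{Ferretti,Local}. Inflation, however, lasts for a time that diverges with the density. Quantum dynamics on this time scale has been treated rigorously for one degree of freedom~\cite{DeBievre}, and by expansions for a few modes~\cite{Geiger}. That an amplified Gaussian seed selects a classical trajectory is an old idea~\cite{Suzuki,Haake,GuthPi}, and it has been proved in large volumes for dissipative classical models~\cite{DeMasi,Hairer}, which have no condensate phase.

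In this paper, we prove the coherent scenario for an unseeded quantum gas of arbitrarily large volume. We set $\hbar=1$ and consider bosons on a periodic cubic lattice of $V=L^d$ sites, with
\begin{equation}\label{H}
H=\sum_q\varepsilon_q\hat b_q^\dagger\hat b_q+\frac{\mu}{2n}\sum_x\hat a_x^\dagger\hat a_x^\dagger\hat a_x\hat a_x,
\qquad
\varepsilon_q=\epsilon\,(k^4-2k^2)+J\sum_{i=2}^d(1-\cos q_i).
\end{equation}
Here $\hat a_x$ and $\hat b_q$ annihilate an atom at site $x$ and momentum $q$, $n$ is the filling, $\mu$ is the chemical potential, and $k=\sin(q_1/2)/\sin(q^*/2)$. The wells at $\pm q^*$ have depth $\epsilon$. We take $J>0$, $\mu>\epsilon>0$, and $q^*=2\pi/M$ with an integer $M\ge3$. The gas starts as a pure condensate at $q=0$ (Methods), and we follow the condensate fraction $f_0(t)=\langle\hat b_0^\dagger\hat b_0\rangle/nV$.

During inflation, mode $q$ grows at the rate $\lambda_q=\sqrt{-\varepsilon_q(2\mu+\varepsilon_q)}$~\cite{Feng}. The largest rate, $\lambda=\sqrt{\epsilon(2\mu-\epsilon)}$, occurs at $\pm q^*$. The growth saturates near a time $T=[\ln n+\frac d2\ln\ln n+O(1)]/2\lambda$, defined in Methods, and we write $t=T+\tau/\lambda$ and $\gamma=\epsilon/\lambda$. Let $\hat\varepsilon$ be the hopping operator with dispersion $\varepsilon_q$. For each complex number $Z$, the Gross-Pitaevskii equation
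\begin{equation}\label{GP}
i\lambda\,\partial_\tau\Psi_x=(\hat\varepsilon\Psi)_x+\mu(|\Psi_x|^2-1)\Psi_x
\end{equation}
has a unique solution that depends only on $x_1$, has period $M$, and obeys
\begin{equation}\label{seed}
\Psi_x(Z,\tau)=1+e^\tau\zeta_x(Z)+O(e^{2\tau})\quad(\tau\to-\infty),
\qquad \zeta_x(Z)=\sqrt2\,(i-\gamma)\im(Ze^{iq^*x_1}).
\end{equation}
We expand it as $\Psi_x=\sum_m c_m(Z,\tau)e^{imq^*x_1}$, and denote by $\E_Z$ the average over $Z$ with weight $e^{-|Z|^2}/\pi$. The following three results are proved in the Supplementary Information.

\textbf{Result 1.} \textit{Let $n\to\infty$ with any $L\ge(\ln n)^2$. At fixed $\tau$, every normally ordered, number-conserving correlation function of $\hat a_x/\sqrt n$ on fixed sites converges to that of $\Psi_x(Z,\tau)$, averaged over $Z$. The condensate fraction obeys}
\begin{equation}\label{F}
f_0(t)\to F(\tau)=\big|\E_Z\,c_0(Z,\tau)\big|^2,
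\end{equation}
\textit{uniformly in $L$ and in $0\le t\le T+\tau_1/\lambda$, for every $\tau_1$. The function $F$ is positive except possibly on a discrete set of times.}

Equation~(\ref{F}) continues the exponential growth law into the depleted regime, with no fitted seed or damping. Away from the exceptional instants, $f_0$ stays bounded away from zero as $L\to\infty$ at fixed large $n$, so the coherence length is infinite. The momentum distribution converges to sharp peaks at the multiples $mq^*$, with weights $\E_Z|c_m|^2$. Narrow harmonics like those of the seeded experiment thus arise without a seed.

Near the critical point, $q^*$ and $\epsilon$ vanish at fixed $\mu$, so that $M$ and $\mu/\epsilon$ are both large. There the condensate is never close to being empty.

\textbf{Result 2.} \textit{There are numerical constants $M_0$ and $c_*>0$ with the following property. If $M\ge M_0$ and $\mu\ge M_0\epsilon$, then for all sufficiently large $n$}
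\begin{equation}\label{main}
f_0(t)\ge0.4\qquad\text{\textit{for all }}0\le t\le T+c_*/\epsilon\text{ \textit{and all} }L\ge(\ln n)^2 .
\end{equation}
\textit{Moreover, the central peak of the limiting momentum distribution has weight $\E_Z|c_0|^2\ge0.4$ at every $\tau$.}

The window in Eq.~(\ref{main}) extends past saturation by $c_*\lambda/\epsilon$ growth times, a number that diverges at the critical point. The domains form well inside it.

\textbf{Result 3.} \textit{As $M\to\infty$ and $\mu/\epsilon\to\infty$, the field $\Psi_x(Z,\tau)$ converges to $\exp[i\Phi(q^*x_1+\arg Z,\tau+\ln|Z|)]$. Here $\Phi(\theta,\tau)$ is the unique $2\pi$-periodic solution of}
\begin{equation}\label{phase}
\partial_\tau^2\Phi=-\partial_\theta^4\Phi-2\partial_\theta^2\Phi+2\partial_\theta(\partial_\theta\Phi)^3,
\qquad \Phi=\sqrt2\,e^\tau\sin\theta+O(e^{2\tau})\quad(\tau\to-\infty).
\end{equation}
\textit{With a bar denoting the average over one period, the condensate fraction tends to}
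\begin{equation}\label{universal}
F(\tau)\to\Big[\int_0^\infty e^{-w}\;\overline{\cos\Phi}\big(\tau+\tfrac12\ln w\big)\,dw\Big]^2 .
\end{equation}
\textit{The local momentum $q^*\partial_\theta\Phi$ has opposite averages on the half periods $|\theta|<\pi/2$ and $|\theta-\pi|<\pi/2$, and their signs never reverse. Its fundamental harmonic grows monotonically to the full amplitude $q^*$ at a finite time $\tau_d$.}

Each domain therefore has size $\pi/q^*$, half the period of the density wave, and keeps its sign, in line with the observations of Ref.~\cite{Feng}. In the limiting ensemble, the fraction of patterns that have reached full amplitude by time $\tau$ is $\exp[-e^{-2(\tau-\tau_d)}]$. It exceeds 99\% at $\tau=\tau_d+3$, while Eq.~(\ref{main}) still holds.

These results have a simple interpretation. A long inflation filters the vacuum noise, leaving a wave of period $2\pi/q^*$ whose position and amplitude vary only over distances of order $\sqrt{\ln n}$. Within one period the phase cannot wind, so the momentum must change sign twice. The energy released by the quench has to pay for these two domain walls~\cite{Liu}, and this limits the phase excursion to less than one radian root mean square. The mean phase of a period drifts only at a rate of order $\epsilon\ll\lambda$. Distant regions thus choose their domain patterns independently, yet keep the common phase of the initial condensate.

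The proof covers a sudden quench of a homogeneous, pure condensate with a static, commensurate dispersion. We have not computed $M_0$, $c_*$ or the required filling, and we do not claim that Result~2 applies to the experiment of Ref.~\cite{Feng}, where $M\approx8$. Finite ramps, thermal initial states, and the fate of the order as $t\to\infty$ at fixed $n$ are left for future work. Equation~(\ref{universal}) has no free parameter and can be tested by time-of-flight imaging of unseeded gases in a box.

\bigskip\noindent\textbf{Methods}

\noindent\textbf{Initial state.} Each site starts in the coherent state with amplitude $\sqrt n$. For observables that conserve the atom number, this is a pure $q=0$ condensate with a Poisson-distributed number of atoms. Along the first axis, Eq.~(\ref{H}) contains first- and second-neighbor hopping, and its dispersion tends to the quartic double well as $M\to\infty$.

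\noindent\textbf{Saturation time.} Let $\mathsf B$ be minus the Hessian of $\lambda_q$ at $q=(q^*,0,\dots,0)$. It is positive definite because $\mu>\epsilon$ and $M\ge3$. We define $T$ as the large root of
\begin{equation}\label{T}
e^{2\lambda T}=\frac{4n\epsilon}{\mu}\,(4\pi T)^{d/2}\sqrt{\det\mathsf B}.
\end{equation}

\noindent\textbf{Order of limits.} The filling is taken large at fixed $d,M,J,\mu,\epsilon$, uniformly in the volume. The critical point is approached afterwards.

\section{Supplementary Information}

\subsection{Phase-space technique}

\head{Notation}
We set $\lambda=1$ and $h=1/n$, and consider times $t\le\ln n$. Until the last subsection, constants $C$ may depend on $d,M,J,\mu,\epsilon$ and $\tau_1$, but not on $n$, $L$ or $t$. Other dependences are shown by subscripts. The size of the fluctuations is measured by
\[
\alpha(t)=h^{1/2}e^t(t+3d)^{-d/4},\qquad \tfrac{11}{12}\le\dot\alpha/\alpha\le1 .
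\]
By Eq.~(\ref{T}), $e^{-\tau}\alpha(T+\tau)$ tends to a positive constant as $n\to\infty$. A \emph{cell} consists of $M$ consecutive sites along the first axis. For $\ell\in\{M\bm e_1,\bm e_2,\dots,\bm e_d\}$ we write $\nabla_\ell\psi_x=\psi_{x+\ell}-\psi_x$.

\head{Exact evolution of the Husimi function}
Let $Q_t(\psi)$ be the Husimi function of the many-body state, that is, the normalized probability density for finding the coherent state with amplitudes $\sqrt n\,\psi_x$. We write $\E$ for its average and $\|\cdot\|_p$ for the corresponding $L^p$ norm. It is translation invariant. It is also a Schwartz function, because all moments of the conserved atom number are finite, and this justifies the integrations by parts below. We put $\psi=re^{i\vartheta}=1+\chi$ and $\chi=\xi+i\eta$. Initially all $\xi_x$ and $\eta_x$ are independent centered Gaussians of variance $h/2$.

The equation for $Q_t$ is standard~\cite{Milburn,Trimborn}. Left multiplication of the density matrix by $\hat a^\dagger/\sqrt n$ and $\hat a/\sqrt n$ acts on $Q$ as $\psi^*$ and $\psi+h\partial_{\psi^*}$. Hence hopping transports $Q$ classically, and the interaction contributes $\frac\mu2\partial_\vartheta(2r^2+hr\partial_r-h)Q$ to $\partial_tQ$ on each site. We use the frame rotating at frequency $\mu(1-2h)$ and integrate by parts. For any smooth $\varphi$ of polynomial growth,
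\begin{align}
\frac{d}{dt}\E\varphi&=\E[X\cdot\nabla\varphi+\mathcal R\varphi],\label{husimi}\\
\mathcal R&=\frac{i\mu h}{2}\sum_x\big(\psi_x^2\partial_{\psi_x}^2-\psi_x^{*2}\partial_{\psi_x^*}^2\big)
=\frac{\mu h}{2}\sum_x(r_x\partial_{r_x}-1)\partial_{\vartheta_x},\nonumber
\end{align}
where $X$ is the vector field of Eq.~(\ref{GP}). Nothing has been truncated. The operator $\mathcal R$ is not a positive diffusion, but we will only need bounds on its size and the positivity of $Q_t$.

\head{Linear propagator}
Write $X=A\chi+\mathcal N(\chi)$. The linear part is $\dot\xi=\hat\varepsilon\eta$, $\dot\eta=-(\hat\varepsilon+2\mu)\xi$, and the on-site remainder is $\mathcal N=-i\mu(|\chi|^2+2\xi\chi+|\chi|^2\chi)$. The propagator $G_t=e^{At}$ has the symbol
\[
\begin{pmatrix}\cosh\lambda_qt&\varepsilon_q\sinh(\lambda_qt)/\lambda_q\\
-(\varepsilon_q+2\mu)\sinh(\lambda_qt)/\lambda_q&\cosh\lambda_qt\end{pmatrix},
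\]
which is entire in $q$. A small shift of $q$ into the complex plane bounds the kernel on $\mathbb Z^d$ by $Ce^{1.1t-c|x|}$ with $c>0$. The kernel on the torus is its periodization, so finite-size corrections are smaller than any power of $h$ for $L\ge(\ln n)^2$. Parseval's identity and Laplace's method at the two maxima of $\lambda_q$ then give
\begin{equation}\label{linear}
\sum_x|G_t(x)|\le Ce^{1.1t},\qquad
h\sum_x|G_t(x)|^2\le C\alpha(t)^2,\qquad
h\sum_x|\nabla_\ell G_t(x)|^2\le \frac{C\alpha(t)^2}{1+t}.
\end{equation}
The last bound gains a factor $1/(1+t)$ because $e^{iq\cdot\ell}-1$ vanishes at both maxima.

\head{Two moment inequalities}
Let $\nu_p(t)=\|\chi_x\|_p$ for even $p$. The first inequality is a crude bound, with $C$ independent of $p$:
\begin{equation}\label{crude}
\nu_p(t+s)\le Ce^{Cs}\big[\nu_p(t)+\sqrt{ph}\,\big],\qquad s\ge0 .
\end{equation}
To prove it, take a smooth $\sigma(r)\in[0,1]$ equal to 1 for $r\le2$ and to 0 for $r\ge3$. On one site, set $W=(r-1)^2+2\sigma(r)r(1-\cos\vartheta)$. Then $|\chi|^2/9\le W\le|\chi|^2$ and $|\nabla W|^2\le CW$. Apply Eq.~(\ref{husimi}) to $W^j$ with $j=p/2$. Since $\varepsilon_0=0$, hopping is linear in $\chi$, and it contributes at most $Cj\,\E W^j$ by H\"older's inequality and translation invariance. The interaction drift and $\mathcal R$ both contain $\partial_\vartheta$, so they vanish for $r\ge3$. They contribute at most $Cj\,\E W^j$ and $Chj^2\,\E W^{j-1}$, respectively. Thus $\frac{d}{dt}\|W\|_j\le C\|W\|_j+Chj$, which gives Eq.~(\ref{crude}).

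For the second inequality, let $\langle g,\chi\rangle=\sum_x(g_x^{(1)}\xi_x+g_x^{(2)}\eta_x)$ with real $g$, and let $|g|$ be the Euclidean norm. Fix $t$ and put $g_s=G_{t-s}^{\mathsf T}g$ and $Y_s=\langle g_s,\chi\rangle$, evaluated in the state at time $s$. Then $(\partial_s+X\cdot\nabla)Y_s=\langle g_s,\mathcal N\rangle$. Equation~(\ref{husimi}) for $Y_s^p$ and H\"older's inequality give
\[
\frac{d}{ds}\|Y_s\|_p^2\le2\|Y_s\|_p\,\|\langle g_s,\mathcal N\rangle\|_p+Cph\,|g_s|^2(1+\nu_p)^2 .
\]
Since $Y_0$ is Gaussian, integration yields
\begin{equation}\label{duhamel}
\|Y_t\|_p\le C\sqrt{ph}\,\Big[|g_0|^2+\int_0^t|g_s|^2(1+\nu_p(s))^2ds\Big]^{1/2}
+\int_0^t\|\langle g_s,\mathcal N\rangle\|_p\,ds .
\end{equation}

\subsection{Theory of inflation at large filling}

\head{Fluctuations up to saturation}
We show that, for every even $p$ and all large $n$,
\begin{equation}\label{moments}
\nu_p(t)\le C_p\,\alpha(t),\qquad 0\le t\le T+\tau_1 .
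\end{equation}
Equations~(\ref{linear}) and (\ref{duhamel}), with $g$ supported on one site, give
\begin{equation}\label{hier}
\nu_p(t)\le C\sqrt p\,\alpha(t)\Big[1+\sup_{s\le t}\nu_p(s)\Big]
+C\int_0^te^{1.1(t-s)}\big(\nu_{3p}^2+\nu_{3p}^3\big)\,ds .
\end{equation}
This hierarchy can be closed because tripling $p$ is compensated by going back a fixed time. For a small $\kappa\le1$, call the pair $(p,s)$ admissible if $\sqrt p\,\alpha(s)\le\kappa$. Let $R(t)$ be the supremum of $\nu_p(s)/[\sqrt p\,\alpha(s)]$ over admissible pairs with $s\le t$. Only finitely many $p$ occur at fixed $n$, so $R$ is continuous.

If $(p,s)$ is admissible and $s\ge1$, then $(3p,s-1)$ is admissible, because $e^{11/12}>\sqrt3$. Applying Eq.~(\ref{crude}) from time $s-1$, or from time 0 if $s<1$, gives $\nu_{3p}(s)\le C(1+R)\sqrt p\,\alpha(s)$. We insert this in Eq.~(\ref{hier}) and use that $\alpha^2$ grows at a rate of at least $11/6>1.1$. The outcome is
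\[
R\le C_1\big[1+\kappa(1+R)^3\big],\qquad R(0)\le C_1,
\]
with $C_1$ independent of $\kappa$. Choose $\kappa<(1+2C_1)^{-3}$. Then $R$ cannot equal $2C_1$, so it stays below that value. For fixed $p$, the last admissible time differs from $T$ by $O_p(1)$, and Eq.~(\ref{crude}) covers the remaining interval. This proves Eq.~(\ref{moments}).

\head{Emergence of a periodic pattern}
Let $\delta_p=\max_\ell\|\nabla_\ell\psi_x\|_p$. For $t\le T$, Eq.~(\ref{moments}) and H\"older's inequality give $\|\nabla_\ell\mathcal N\|_p\le C_p\alpha\,\delta_{2p}$. Applying Eq.~(\ref{duhamel}) to $\nabla_\ell\chi_x$, we obtain
\[
\delta_p(t)\le\frac{C_p\,\alpha(t)}{\sqrt{1+t}}+C_p\int_0^te^{1.1(t-s)}\alpha(s)\,\delta_{2p}(s)\,ds .
\]
Starting from $\delta_p\le C_p\alpha$, each iteration gains one power of $\alpha$. For every integer $j\ge1$,
\begin{equation}\label{early}
\delta_p(t)\le C_{p,j}\big[\alpha(t)(1+t)^{-1/2}+\alpha(t)^j\big],\qquad t\le T .
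\end{equation}

To continue past saturation, let $\Delta_x=\sum_{i=0}^{M-1}|\psi_{x+i\bm e_1}|^2-M$ be the excess population of a cell, and define
\[
\mathcal D=\E\Delta_x^2+\sum_\ell\E|\nabla_\ell\psi_x|^2 .
\]
The operator $\mathcal R$ annihilates both $\Delta_x^2$ and $|\nabla_\ell\psi_x|^2$. The current into a cell vanishes when the field outside it is replaced by its periodic continuation. Hence $|X\cdot\nabla\Delta_x|\le C\sum|\psi_y||\nabla_\ell\psi_z|$, where the sum runs over $\ell$ and finitely many nearby $y,z$. It follows that $\frac{d}{dt}\|\Delta\|_2\le C(1+\nu_4)\delta_4$. Since $\|\Delta\|_2\le C\sqrt h$ initially, $\|\Delta\|_2$ also obeys the bound in Eq.~(\ref{early}). The same estimate of the current, together with Eq.~(\ref{GP}), gives
\[
\dot{\mathcal D}\le C\mathcal D+C\sum\E\,|\psi_y|^2|\nabla_\ell\psi_z|^2 .
\]
Put $\Sigma=|\Delta_y|+|\Delta_z|+|\Delta_{z+\ell}|$. The squared amplitudes at $y$, $z$ and $z+\ell$ are at most $M+\Sigma$. The last integrand is therefore at most $(M+1)|\nabla_\ell\psi_z|^2$ if $\Sigma\le1$, and at most $4(M+1)^2\Sigma^2$ otherwise. Thus $\dot{\mathcal D}\le\Lambda\mathcal D$ for a constant $\Lambda$. Starting from a time $T+\tau_0$ with $\tau_0<\min(0,\tau)$, we find
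\[
\limsup_{n\to\infty}\mathcal D(T+\tau)\le C_j\,e^{2j\tau_0+\Lambda(\tau-\tau_0)} .
\]
We choose $2j>\Lambda$ and let $\tau_0\to-\infty$. This use of high-order accuracy against a crude growth rate follows an idea of Grenier~\cite{Grenier}. We conclude that
\begin{equation}\label{periodic}
\mathcal D(T+\tau)\to0\quad\text{uniformly for bounded }\tau .
\end{equation}

\head{Statistics of the quantum seed}
Take two cells at a distance of at least $T$. Let $t=T+\tau_0$ with $\tau_0<0$, and let $g$ be $e^{-\tau_0}$ times a fixed vector on these cells. By Eq.~(\ref{linear}), $h|g_s|^2\le C_g$. If $\psi$ is set to 1 in its coefficients, $\mathcal R$ multiplies $e^{iY_s}$ by
\[
-\frac{\mu h}{2}\sum_xg_{s,x}^{(1)}g_{s,x}^{(2)}=-\frac h8\frac{d}{ds}|g_s|^2 .
\]
Equations~(\ref{husimi}), (\ref{linear}) and (\ref{moments}) therefore give
\[
\Big|\frac{d}{ds}\Big(e^{h|g_s|^2/8}\,\E e^{iY_s}\Big)\Big|
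\le C_g\big[e^{-\tau_0}e^{1.1(t-s)}\alpha(s)^2+\alpha(s)\big].
\]
The right side integrates to $O(e^{\tau_0})$. Using $\E e^{iY_0}=e^{-h|g_0|^2/4}$, we obtain
\begin{equation}\label{gauss}
\E e^{iY_t}=\exp\Big[-\frac h8\big(|G_t^{\mathsf T}g|^2+|g|^2\big)\Big]+O(e^{\tau_0}).
\end{equation}

We evaluate the covariance in Eq.~(\ref{gauss}) by Laplace's method. At the two maxima the growing eigenvector has $\xi=-\gamma\eta$. For the component $\eta_x$, the variance is asymptotically
\[
\frac{h\mu}{8\epsilon}\int\frac{d^dq}{(2\pi)^d}\,\big|e^{2\lambda_qt}\big|
\simeq\frac{h\mu}{4\epsilon}\,\frac{e^{2t}}{(4\pi t)^{d/2}\sqrt{\det\mathsf B}}\to e^{2\tau_0},
\]
by Eq.~(\ref{T}). Within a cell, the covariance of $\eta_x$ and $\eta_y$ carries the extra factor $\cos q^*(x_1-y_1)$. Between the cells it vanishes by the Riemann-Lebesgue lemma, because the peaks have width $T^{-1/2}$. Hence, as $n\to\infty$ and then $\tau_0\to-\infty$, the values of $e^{-\tau_0}\chi$ on the two cells converge in law to $\zeta(Z)$ and $\zeta(Z')$, with independent Gaussian $Z$ and $Z'$.

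\head{Evolution through saturation}
Let $S_s$ be the flow of Eq.~(\ref{GP}) on $M$-periodic functions of $x_1$. It is global, because it conserves the norm on $\mathbb C^M$. On this space $\|e^{As}\|\le Ce^s$ for $s\ge0$, and $e^{-s}e^{As}$ tends to a projection $P$ onto the plane $\{\zeta(Z)\}$. For sufficiently negative $\tau$, the equation
\[
\chi(\tau)=e^\tau\zeta(Z)+\int_{-\infty}^\tau e^{A(\tau-s)}\mathcal N(\chi(s))\,ds
\]
is a contraction on a ball of the norm $\sup e^{-\tau}|\chi|$. Its solution, continued by $S$, is $\Psi(Z,\tau)-1$. The orbit starting from $1+e^{\tau_0}v$ at time $\tau_0$ solves the same equation with lower limit $\tau_0$ and first term $e^{\tau_0}e^{A(\tau-\tau_0)}v$. It obeys the same $O(e^\tau)$ bound, uniformly in $\tau_0$. By uniqueness,
\begin{equation}\label{wave}
S_{\tau-\tau_0}(1+e^{\tau_0}v)\to\Psi(Z,\tau)\quad\text{as }\tau_0\to-\infty,\qquad \zeta(Z)=Pv,
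\end{equation}
uniformly for bounded $v$ and $\tau$. Uniqueness also gives $\Psi(Z,\tau)=\Psi(Ze^\tau,0)$ and $\Psi_{x+\bm e_1}(Z,\tau)=\Psi_x(Ze^{iq^*},\tau)$.

Now let $\varphi$ be a smooth, compactly supported function of the field on the two cells, and let $S$ act on each cell separately. On a cell, $X$ differs from the generator of $S$ by a linear combination of the differences $\nabla_\ell\psi$. For bounded $t-s$, Eq.~(\ref{husimi}) therefore gives
\[
\frac{d}{ds}\E[\varphi\circ S_{t-s}]=O(\mathcal D^{1/2}+h).
\]
We integrate from $T+\tau_0$ to $t=T+\tau$, and let $n\to\infty$ and then $\tau_0\to-\infty$. By Eqs.~(\ref{periodic}), (\ref{gauss}) and (\ref{wave}), the field on the two cells converges in law to $\Psi(Z,\tau)$ and $\Psi(Z',\tau)$. The convergence is uniform for bounded $\tau$ and in the positions of the cells. Equation~(\ref{periodic}) extends it from a cell to any fixed set of sites, and Eq.~(\ref{moments}) extends it to polynomials. Husimi moments are antinormally ordered correlation functions, and reordering changes them by $O(h)$. This proves the first statement of Result~1.

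\head{Condensate fraction}
By translation covariance and the rotation invariance of $Z$, we have $\E_Z\Psi_x=\E_Zc_0$. For $|x-y|\ge T+M$, independence gives $\langle\hat a_x^\dagger\hat a_y\rangle/n\to|\E_Zc_0|^2$. Closer pairs form a vanishing fraction of all pairs, so Eq.~(\ref{F}) follows for bounded $\tau$. At earlier times, $t\le T+\tau_0$, Eq.~(\ref{moments}) gives $|f_0-1|\le Ce^{\tau_0}$, while $F\to1$ as $\tau\to-\infty$. The convergence is thus uniform down to $t=0$. At fixed separation, $\langle\hat a_x^\dagger\hat a_y\rangle/n\to\sum_m\E_Z|c_m|^2e^{imq^*(y_1-x_1)}$, which gives the peaks of the momentum distribution.

Finally, let $\tilde c(w)$ be the average of $c_0(Z,0)$ over the circle $|Z|^2=w$. Norm conservation gives $|\tilde c|\le1$, and
\[
\E_Zc_0(Z,\tau)=z\int_0^\infty e^{-zw}\,\tilde c(w)\,dw,\qquad z=e^{-2\tau}.
\]
This Laplace transform is analytic for $\re z>0$ and tends to 1 as $z\to+\infty$. Its zeros are therefore isolated, which completes the proof of Result~1.

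\subsection{Coherence near the critical point}

\head{Uniform estimates}
From now on, $M\ge6$, and constants are independent of $M$, $\gamma$ and $Z$. We identify $\Psi$ with its trigonometric interpolant in $\theta=q^*x_1$, with $-M/2<m\le M/2$, and set $\|\Psi\|_{H^2}^2=\sum(1+m^4)|c_m|^2$. At finite $M$, a bar denotes the average over a cell. In our units $\epsilon=\gamma<1$ and $\mu=(1+\gamma^2)/2\gamma$. Put $\rho=\mu(|\Psi|^2-1)$ and $\hat\omega=\hat\varepsilon/\epsilon$. Then
\begin{equation}\label{scaled}
i\dot\Psi=\gamma\hat\omega\Psi+\rho\Psi,\qquad \dot\rho=(1+\gamma^2)\im(\Psi^*\hat\omega\Psi).
\end{equation}
The eigenvalues of $\hat\omega$ are $\omega_m=k_m^4-2k_m^2$ with $k_m=\sin(\pi m/M)/\sin(\pi/M)$. They satisfy $\omega_0=0$, $\omega_{\pm1}=-1$, and $m^4/C\le\omega_m\le m^4$ for $|m|\ge2$. Norm and energy keep their values at $\tau=-\infty$:
\begin{equation}\label{energy}
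\bar\rho=0,\qquad \sum_m\omega_m|c_m|^2+\frac{\overline{\rho^2}}{1+\gamma^2}=0 .
\end{equation}
Consequently $\beta\equiv\|\Psi-1\|_{H^2}+(\overline{\rho^2})^{1/2}$ obeys $\beta\le C(|c_0-1|+|c_1|+|c_{-1}|)\le C$ at all times.

Let $\eta_1$ and $\rho_1$ be the first Fourier coefficients of $\im\Psi$ and $\rho$, and let $\tilde\rho_1=\rho_1/(1+\gamma^2)$. Using $\xi=\rho/2\mu-|\chi|^2/2$ in Eq.~(\ref{scaled}), we find
\[
\dot c_0=O(\beta^2),\qquad \dot\eta_1=-\tilde\rho_1+O(\beta^2),\qquad \dot{\tilde\rho}_1=-\eta_1+O(\beta^2),
\]
and $\beta\le C(|c_0-1|+|\eta_1|+|\tilde\rho_1|+\beta^2)$. The linear part has eigenvalues $0,\pm1$ and contains no parameter. Integration from $-\infty$ and a continuity argument give, for $|Z|e^\tau$ below a fixed constant, $\beta\le C|Z|e^\tau$ and
\begin{equation}\label{first}
\eta_1=\frac{Ze^\tau}{\sqrt2\,i}+O(|Z|^2e^{2\tau}),\qquad \tilde\rho_1=-\eta_1+O(|Z|^2e^{2\tau}).
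\end{equation}
Combined with $\beta\le C$, this gives $\beta\le C\min(1,|Z|e^\tau)$ at all times.

\head{Energy bound on the phase excursion}
Take any sequence of the fields $\Psi(Z,\tau)$ with $M\to\infty$ and $\gamma\to0$. Since $\beta\le C$, a subsequence converges in $C^1$ and weakly in $H^2$. The limit has modulus one, because $|\Psi|^2-1=\rho/\mu\to0$. Hence $|\Psi|\ge1/2$ for all $Z,\tau,\theta$ once $M_0$ is large. The winding number is then constant in time, and it equals its initial value, zero. So $\Psi$ has a periodic phase $\phi$ that is continuous in time and vanishes at $\tau=-\infty$.

For the limiting field put $u=\partial_\theta\phi$, which has mean zero. Since $\omega_m\to m^4-2m^2$, Fatou's lemma in Eq.~(\ref{energy}) gives
\begin{equation}\label{static}
\overline{(\partial_\theta u)^2+u^4-2u^2}\le0 .
\end{equation}
Let $v=\sqrt2\,y\cos(\theta-\theta_0)$, with $y\ge0$, be the first harmonic of $u$. Let $b$ be the root mean square of the second harmonic. Define $s\ge0$ by $7s^2=\sum_{|m|\ge3}(m^2-2)|\hat u_m|^2$, where $\hat u_m$ are the Fourier coefficients, so that $s$ bounds the root mean square of the remaining harmonics. Equation~(\ref{static}) reads $2b^2+7s^2+\overline{u^4}\le y^2$. As $\overline{u^4}\ge y^4$, we have $y\le1$. The third harmonic of $v^3$ has root mean square $y^3/2$, so convexity gives
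\begin{equation}\label{convex}
\overline{u^4}\ge\overline{v^4}+4\,\overline{v^3(u-v)}\ge\tfrac32y^4-2y^3s .
\end{equation}
Thus $2b^2+7s^2-2y^3s\le y^2-\frac32y^4$. The left side is at least $-y^6/7$, which together with $y\le1$ forces $y^2<0.716$. Eliminating $b$ and maximizing over $s$, we find
\[
\overline{(\phi-\bar\phi)^2}\le y^2+\frac{b^2}{4}+\frac{s^2}{9}
\le y^2+\frac18\Big(y^2-\frac32y^4+\frac{9}{55}y^6\Big)<0.717,
\]
since the polynomial is increasing on $[0,1]$. Hence $\overline{\cos(\phi-\bar\phi)}>0.641$ for every limiting field. The sequence was arbitrary, so for $M_0$ large enough
\begin{equation}\label{c0}
\re\big(e^{-i\bar\phi}c_0\big)\ge0.64\qquad\text{for all }Z\text{ and }\tau .
\end{equation}
This proves the bound on the central peak in Result~2.

\head{Drift of the mean phase}
Equation~(\ref{scaled}) and $\bar\rho=0$ give
\[
\frac{d\bar\phi}{d\tau}=-\gamma\re\overline{\Psi^{-1}\hat\omega(\Psi-1)} .
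\]
On the lattice, the $H^2$ norm is uniformly equivalent to the norm defined by second difference quotients. Since $|\Psi|\ge1/2$ and the first difference quotients of $\Psi$ are bounded, $\|\Psi^{-1}\|_{H^2}\le C$. Parseval's identity then gives $|d\bar\phi/d\tau|\le C\gamma\beta\le C\gamma\min(1,|Z|e^\tau)$. Integrating and averaging over $Z$, we obtain $\E_Z|\bar\phi|\le C\gamma[1+\max(\tau,0)]$. By Eq.~(\ref{c0}) and $|c_0|\le1$,
\[
\re\E_Zc_0\ge0.64-C(\gamma+c_*)\qquad\text{for }\tau\le c_*/\gamma .
\]
For small $c_*$ and large $M_0$ the right side exceeds $0.635$, so $F>0.403$. Result~1 with $\tau_1=c_*/\gamma$ now gives Eq.~(\ref{main}), and Result~2 is proved.

\head{Critical equation}
Fix $Z$ and let $M\to\infty$ and $\gamma\to0$. The $j$th Fourier coefficient of $\im(\Psi^*\hat\omega\Psi)$ is
\[
\frac1{2i}\sum_m(\omega_{m+j}-\omega_m)\,c_m^*c_{m+j},\qquad |\omega_{m+j}-\omega_m|\le C_j(1+|m|)^3 .
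\]
Because $\beta\le C$, this sum and the convolution for $\rho\Psi$ are bounded and have uniformly small tails. Each Fourier coefficient of $\Psi$ and $\rho$ is therefore uniformly Lipschitz in time, and we can pass to the limit in Eq.~(\ref{scaled}) along a subsequence. With $\Psi=e^{i\phi}$ we obtain, in the sense of distributions,
\[
\dot\phi=-\rho,\qquad
\dot\rho=\im\big[\Psi^*(\partial_\theta^4+2\partial_\theta^2)\Psi\big]
=\partial_\theta^4\phi+2\partial_\theta^2\phi-2\partial_\theta(\partial_\theta\phi)^3 .
\]
The pair $(\phi,\dot\phi)$ is bounded in $H^2\times L^2$, is $O(e^\tau)$ as $\tau\to-\infty$, and obeys Eq.~(\ref{first}). The harmonics $m\ne\pm1$ have no exponential growth in the linearized equation. With $\Omega^2=-\partial_\theta^4-2\partial_\theta^2$, it follows that
\begin{equation}\label{integral}
\phi=\sqrt2\,e^\tau\im(Ze^{i\theta})+2\int_{-\infty}^\tau\frac{\sinh\Omega(\tau-\tau')}{\Omega}\,\partial_\theta(\partial_\theta\phi)^3\,d\tau' .
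\end{equation}
The nonlinearity is cubic and locally Lipschitz from $H^2$ to $L^2$. Equation~(\ref{integral}) therefore has only one such solution, by contraction at early times and Gronwall's inequality afterwards. The whole family thus converges, uniformly in $\theta$, to $\phi=\Phi(\theta+\arg Z,\tau+\ln|Z|)$. Uniqueness also gives $\Phi(-\theta)=\Phi(\theta+\pi)=-\Phi(\theta)$. Hence $c_0\to\overline{\cos\Phi}$, and dominated convergence proves Eq.~(\ref{universal}).

\head{Formation of domains}
By these symmetries, $u=\partial_\theta\Phi=\sqrt2\,y\cos\theta+w$, where $w=\sqrt2\sum u_m\cos m\theta$ and the sum runs over odd $m\ge3$. As before, $7s^2=\sum(m^2-2)u_m^2$. Keeping the term $\overline{\rho^2}$ in the limit of Eq.~(\ref{energy}), we get
\begin{equation}\label{dyn}
\dot y^2+7s^2+\overline{u^4}\le y^2 .
\end{equation}
Thus $|\dot y|\le|y|$, and $y$ stays positive forever. We will use
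\[
\sum\frac1{m^2-2}\le\frac17+\sum_{m=5,7,\dots}\frac1{m(m-2)}<0.31 .
\]
The Cauchy-Schwarz inequality gives $\sum|u_m|/m\le0.19\,y$. The integral of $u$ over $|\theta|<\pi/2$, which equals $2\Phi(\pi/2)$, is therefore at least $2\sqrt2\,(0.81\,y)>0$. On the other half period it has the opposite sign. The domains never reverse.

It remains to show that $\sqrt2\,y$ reaches 1. The first harmonic of Eq.~(\ref{phase}) is
\[
\ddot y=y-3y^3-2I,\qquad
I=\tfrac32y^2u_3+3y\,\overline{2\cos^2\theta\,w^2}+\overline{\sqrt2\cos\theta\,w^3}.
\]
We have $|u_3|\le s$, $\overline{w^2}\le s^2$ and $\max|w|\le2.09\,s$. Also,
\[
\overline{2\cos^2\theta\,w^2}=\sum(u_m^2+u_mu_{m+2})\le\tfrac76s^2,
\]
where we use $u_3u_5\le u_3^2/6+3u_5^2/2$ for the first product and $2u_mu_{m+2}\le u_m^2+u_{m+2}^2$ for the others. Define $\Gamma=y^2-\frac32y^4-\dot y^2$. As long as $\dot y>0$,
\begin{equation}\label{defect}
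\frac{d\Gamma}{dy}=4I\le6y^2s+14ys^2+12s^3,\qquad 7s^2-2y^3s\le\Gamma,
\end{equation}
the second inequality coming from Eqs.~(\ref{convex}) and (\ref{dyn}). At early times, iteration of Eq.~(\ref{integral}) gives $s=O(y^3)$ and $u_3=-y^3/8+O(y^5)$, so that $\Gamma=-y^6/8+O(y^8)$.

Suppose that $\Gamma\le0.8\,y^6$ and $y^2\le1/2$ up to some time. Then $\dot y^2\ge0.05\,y^2$, so $y$ keeps increasing. Equation~(\ref{defect}) gives $s\le0.51\,y^3$ and, after integration,
\[
\Gamma\le y^6\,(0.51+0.456\,y^2+0.16\,y^4)<0.78\,y^6 .
\]
By continuity the assumption on $\Gamma$ holds until $y^2=1/2$, and this value is reached at a finite time $\tau_d$. The pattern with seed $Z$ reaches it at $\tau_d-\ln|Z|$. Since $|Z|^2$ is exponentially distributed, this has happened by time $\tau$ with probability $\exp[-e^{-2(\tau-\tau_d)}]$. This completes the proof of Result~3.

\end{document}
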